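# Black hole interiors and curvature from group field theory microstates in a matter reference frame

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct normalised group field theory states whose relational observables reproduce the Schwarzschild geometry on both sides of the horizon. The reference frame consists of four free massless scalar fields, which we prove to be global coordinates on the whole ingoing Eddington–Finkelstein spacetime $r>0$. On any compact shell, the states are approximate eigenstates of areas, volumes, the metric, the extrinsic curvature and the Riemann tensor. They also solve the Hamiltonian and momentum constraints approximately. All errors are bounded in norm by a constant times $(\ell_P/GM)^{1/4}$. The reconstruction theorem behind these results holds for arbitrary smooth initial data, uniformly in the number of quanta.

## 1 Introduction

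A theory of quantum gravity can address the entropy or the evaporation of a black hole only once it has states that describe one. This is a real difficulty in group field theory (GFT), whose quanta are tetrahedra that do not live on any manifold. Positions must be defined through other degrees of freedom, and the geometry must be read from operators that refer to them.

**Relational reconstruction of a black hole**

Oriti, Pranzetti and Sindoni built spherical GFT condensates by gluing homogeneous shells [1]. Gielen located unglued quanta with scalar fields and compared their volume with that of a black hole [2]. Oriti and Wang combined the two ideas [3]. They matched the radial profiles of mean area and mean volume with those of the Schwarzschild exterior, up to proportionality constants. Their conclusions name three limitations: the frame stops at the horizon, curvature is not reconstructed, and no dynamical equation is tested.

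We remove the first two limitations, and address the third at the level of the constraints. Let $a$ be the resolution and $\ell$ the Planck scale, both in units of a macroscopic length.

- For any smooth initial data there is a normalised, glued GFT state that reproduces the local geometry, curvature included, with norm error $O(a+\ell/a^3)$ (Theorem 1).
- Four free massless scalars provide global coordinates on the Schwarzschild exterior and the entire black hole interior (Theorem 2).
- In this frame, an operator for the null expansion locates the horizon, and the quantum constraints hold up to $O(\ell^{1/4})$. Among spherical data, the constraints select the Schwarzschild family (Sections 3.2 and 3.3).

Several ingredients come from loop quantum gravity. Superpositions of coherent intertwiners [4] peaked on twisted geometries [5] appear in [6,7]. The link between twist angle and extrinsic curvature is from [8], and the discrete spin connection is studied in [9]. Coherent states on embedded graphs have been applied to black hole slices [10,11] and to the semiclassical limit of the constraints on cubic graphs [12]. Those calculations concern expectation values, and the effect of projecting on gauge-invariant states is harder to control [13]. Here we obtain norm estimates for exactly gauge-invariant states that are uniform in the size of the graph. We combine them with a pointwise continuum limit and a global matter frame. A different GFT proposal reads a metric from conserved currents [14]; we use the geometry of the tetrahedra themselves.

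**The GFT setting**

We use black and white species of quanta, $t=B,W$, with fields $\hat\varphi_t(g_1,\dots,g_4,x)$. These are invariant under $g_i\to g_ik$, $k\in SU(2)$, and obey the usual Fock commutation relations. The four scalars are $\phi^A=\beta x^A$. The clock is $x^0$, and the rods are $x^1,x^2,x^3$.

A macroscopic length is set to one. With $\gamma>0$ the Immirzi parameter, define
$$
\ell^2=8\pi\gamma G,\qquad b^2=8\pi G\beta^2,\qquad \Lambda=a^2/\ell^2,\qquad \delta=\ell/a=\Lambda^{-1/2}.
$$
The parameter $b$ measures the backreaction of the frame. The flux $\hat X_i$ through face $i$ is $\ell^2$ times the Hermitian generator of $g_i\to g_ik$.

Throughout, $a$ is sufficiently small and
$$
\ell\le a^3,\qquad a\le b^2\le1. \tag{1.1}
$$
Constants $c,C$ and those in $O(\cdot)$ may depend on $\gamma$, the classical data, the shell and the observable. They do not depend on $a$, $\ell$, $b$ or the position in the shell.

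Section 2 constructs the states and operators. Section 3 finds the matter frame and recovers the black hole. Section 4 discusses what remains open, and the appendix proves an estimate on intertwiners.

## 2 GFT states for a shell

Fix a clock value $x^0=\tau$. On an open set of rod values, take smooth data
$$
q_{ab},\qquad K_{ab}=\tfrac12\mathcal L_nq_{ab},\qquad \dot x^A=n^\mu\partial_\mu x^A,
$$
where $n$ is the future unit normal. No symmetry or field equation is assumed yet. Inside this set choose a shell
$$
\Sigma=\{R_1\le\max_a|x^a|\le R_2\}\cong S^2\times[0,1],
$$
with $R_1,R_2$ rounded to multiples of $a$.

As in [3], our states are glued, have shell topology and are peaked on the scalar fields. They differ in three ways.

1. The refinement is not melonic. A melonic move leaves an edge surrounded by only two tetrahedra, whose deficit angle cannot be small unless they degenerate.
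2. The vertex wavefunction varies with the rods, and so records shape and extrinsic curvature.
3. Each wavefunction contains finitely many spins. The condition imposed on the wavefunction in [3] leads instead to unbounded spin sums in the area and volume.

### 2.1 The triangulation and its geometry

Cut rod space along the planes $\nu^\alpha(x)\in a\mathbb Z$, where
$$
\nu^\alpha\in\{x^1,\ x^2,\ x^3,\ x^1-x^2,\ x^2-x^3,\ x^1-x^3\}.
$$
This is the Kuhn triangulation, with six tetrahedra in each cube.

Colour the lattice point $az$ by $z^1+z^2+z^3\bmod4$. Every tetrahedron then has all four colours, and each face takes the colour of the opposite corner. Call a tetrahedron black or white according to the orientation of its ordered corners. Neighbours have opposite orientations, so the dual of $\Sigma$ is a bipartite four-coloured graph, with open links at the boundary.

**Intrinsic geometry.** Give an edge with vector $d$ the squared length $q(d,d)$, with $q$ evaluated at its midpoint. The six edges of a tetrahedron $v$ determine a constant metric $q_v$. Put $e_v=q_v^{1/2}$ and $e=q^{1/2}$.

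If $\sigma_{v,f}$ is the outward area vector of the face $f$ in rod space, its flux is
$$
X_{v,f}=(\det e_v)\,e_v^{-1}\sigma_{v,f},\qquad \sum_fX_{v,f}=0. \tag{2.1}
$$
Write $n_{v,f}=X_{v,f}/|X_{v,f}|$.

Two neighbours $v,w$ induce the same metric on their common face $f$. Hence there is a unique $W_{vw}\in SO(3)$ with $W_{vw}e_wd=e_vd$ for all $d$ tangent to $f$. It maps $X_{w,f}$ to $-X_{v,f}$.

**Extrinsic geometry.** The six squares $\nu^\alpha\otimes\nu^\alpha$ form a basis of symmetric tensors, so
$$
K=\sum_\alpha k_\alpha\,\nu^\alpha\otimes\nu^\alpha
$$
uniquely. For a face in a plane of the family $\alpha$, set
$$
\theta_f=a\,k_\alpha|\nu^\alpha|_q,\qquad
\mathsf R_{vw}=\exp\big(\gamma\theta_f[n_{v,f}]_\times\big)\,W_{vw}. \tag{2.2}
$$
Here $\theta_f$ is evaluated at the barycentre of $f$, and $[n]_\times y=n\times y$. Then $\mathsf R_{wv}=\mathsf R_{vw}^{-1}$ and $\mathsf R_{vw}X_{w,f}=-X_{v,f}$. Closure and gluing therefore hold exactly.

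**Continuum limit.** Let $v(z)$ be the tetrahedron with barycentre $az+a(\tfrac34,\tfrac12,\tfrac14)$, and let $\hat k$ be the $k$-th unit vector. The segment from this barycentre to that of $v(z+\hat k)$ crosses three faces. Let $W_k(z)$ and $U_k(z)$ be the ordered products of the $W$'s and of the $\mathsf R$'s along it.

**Lemma 1.** *$W_k$ and $U_k$ are smooth functions of $x=az$ and $a$, up to $a=0$, and*
$$
W_k=1+a\,\omega_k+O(a^2),\qquad
U_k=1+a\big(\omega_k+\gamma[e^{-1}K\partial_k]_\times\big)+O(a^2). \tag{2.3}
$$
*Here $\omega$ is the Levi-Civita connection in the frame $e$, so the bracket is the Ashtekar–Barbero connection.*

*Proof.* The metric $q_v$ solves six linear equations with constant coefficients, whose right sides are smooth in $(x,a)$. It equals $q(x)$ at $a=0$. This gives smoothness, and $W_k=U_k=1$ at $a=0$.

The first-order coefficient of $W_k$ depends only on $q$ and $\partial q$ at $x$. The same is true of $\omega_k$. We may therefore replace $q$ by the flat metric $dy^Tdy$, where
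$$
y(x+\xi)=e(x)\big(\xi+\tfrac12\Gamma(\xi,\xi)\big)
$$
and $\Gamma$ is the Christoffel symbol at $x$. This metric has the same value and first derivatives there.

Since $y$ is quadratic, the midpoint rule gives exactly the edge lengths of its piecewise linear interpolant. Write the differential of the interpolant on $v$ as $O_ve_v$, with $O_v\in SO(3)$. Continuity across faces gives $W_{vw}=O_v^{-1}O_w$, so
$$
W_k=O_{v(z)}^{-1}O_{v(z+\hat k)}=1+a\,O^{-1}\partial_kO+O(a^2),\qquad O=dy\,e^{-1}.
$$
The matrix $O^{-1}\partial_kO$ is the Levi-Civita connection of this flat metric in the frame $e$. This proves the first formula.

The segment crosses the family $\alpha$ once if $\nu^\alpha(\partial_k)=\pm1$, and not at all otherwise. At a crossing, the normal is $\nu^\alpha(\partial_k)\,e^{-1}\nu^\alpha/|\nu^\alpha|_q+O(a)$. Hence
$$
\sum_f\theta_fn_f=a\sum_\alpha k_\alpha\,\nu^\alpha(\partial_k)\,e^{-1}\nu^\alpha+O(a^2)=a\,e^{-1}K\partial_k+O(a^2),
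$$
which proves the second. ∎

We now define lattice versions of the continuum fields. Put $q(z)=q_{v(z)}$. Define $K(z)$ by equating $[e_{v(z)}^{-1}K(z)\partial_k]_\times$ with the antisymmetric part of $(U_k-W_k)/(\gamma a)$. Define $\partial q$ and $\partial K$ by difference quotients in $z$. Finally, form
$$
a^{-2}\Big(W_k(z)\,W_m(z+\hat k)\,W_k(z+\hat m)^T\,W_m(z)^T-1\Big), \tag{2.4}
$$
and the same expression with $U$ in place of $W$.

Expand (2.4) using Lemma 1. By smoothness, the second-order coefficients of the individual factors cancel, leaving
$$
\partial_k\omega_m-\partial_m\omega_k+[\omega_k,\omega_m]+O(a).
$$
The expression with $U$ similarly gives the Ashtekar–Barbero curvature $F$. The functions $q(z)$ and $K(z)$ are smooth in $(x,a)$, so their difference quotients also converge. Thus the lattice versions of
$$
q,\quad\partial q,\quad K,\quad\partial K,\quad\mathrm{Riem}(q),\quad F \tag{2.5}
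$$
all agree with the continuum fields up to $O(a)$, at every site.

### 2.2 Coherent peaked states

Let $\mathcal F_a$ be the subspace of Fock space with exactly one quantum, of the appropriate colour, in each open tetrahedron of $\Sigma$, and none elsewhere. The quanta are distinguished by their rod values, so
$$
\mathcal F_a\cong\bigotimes_vL^2\big(SU(2)^4/SU(2)\big)\otimes L^2(\mathbb R\times v).
$$
We define our operators on $\mathcal F_a$ and extend them by zero. They are relational: $\hat X_{v,f}$ refers to the quantum whose rods lie in $v$.

A link $l$ of colour $i$, from a black $v$ to a white $w$, has holonomy $h_l=g_{v,i}^{-1}g_{w,i}$. Let $R(h)$ be the rotation associated with $h$. Choose $h_l^0$ with $R(h_l^0)=\mathsf R_{vw}$, and choose $o_l\in SU(2)$ rotating the third axis to $n_{v,l}$. For an open link, put $h_l^0=1$, and assign $g=1$ and the opposite normal to the missing end.

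For integer $j$, define the orthonormal functions
$$
\psi^l_{jss'}(h)=\sqrt{2j+1}\;\overline{D^j_{j-s,\,j-s'}(\tilde h)},\qquad
\tilde h=o_l^{-1}h\,(h_l^0)^{-1}o_l . \tag{2.6}
$$
At $v$, this function transforms as the spin-$j$ vector of weight $j-s$ along $n_{v,l}$. At $w$, it has weight $j-s'$ along $n_{w,l}$.

Let $\mathbf j$ collect the spins of all links, and $\mathbf s$ the labels $s,s'$ of all link ends. Let $P_v$ project on $SU(2)$ invariants at $v$, and put $P=\prod_vP_v$. Define
$$
N_v(\mathbf j,\mathbf s)=\Big\|P_v\bigotimes_{l\ni v}|j_l,\,j_l-s_{v,l};\,n_{v,l}\rangle\Big\|^2,\qquad
f_{\mathbf j\mathbf s}=\frac{\prod_l\psi^l_{j_ls_ls_l'}}{\prod_vN_v(\mathbf j,0)^{1/2}} .
$$
The classical spins $j_l^0=|X_l|/\ell^2$ lie between $c\Lambda$ and $C\Lambda$. The following lemma is proved in Appendix A.

**Lemma 2.** *Suppose $|j_l-j_l^0|\le2\sqrt\Lambda$ and the labels $s$ are bounded. Then*
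$$
c\Lambda^{-3/2}\le N_v(\mathbf j,0)\le C\Lambda^{-3/2},\qquad N_v(\mathbf j,\mathbf s)\le C\Lambda^{-3/2}.
$$
*Changing one spin by a unit multiplies $N_v(\mathbf j,0)$ by $1+O(\delta)$.*

Fix a nonzero smooth function $\chi\ge0$ supported in $[-1,1]$. Let
$$
c_l(j)\propto\chi\big((j-j_l^0)/\sqrt\Lambda\big),\qquad\sum_jc_l(j)^2=1 .
$$
The geometric wavefunction is
$$
\Psi_{\rm geo}=P\Phi,\qquad\Phi=\sum_{\mathbf j}\prod_lc_l(j_l)\;f_{\mathbf j0}. \tag{2.7}
$$
The vectors $Pf_{\mathbf j0}$ are orthonormal, so $\|\Psi_{\rm geo}\|=1$ exactly. Normalising each intertwiner separately is what will keep the estimates independent of the size of the graph.

For the scalars, take a real, smooth, normalised function $\eta$ supported in the unit ball of $\mathbb R^4$, and set
$$
\eta_v(x)=\delta^{-2}\,\eta\Big(\frac{x-x_v}{\delta}\Big)e^{ip_v\cdot x},\qquad
p_{v,A}=\frac{\beta^2a^3}{6}\,\Pi^A(x_v),\qquad \Pi^A=\sqrt{\det q}\;\dot x^A .
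$$
Here $x_v$ consists of $\tau$ and the barycentre of $v$. Since $\delta\le a^2$, the support lies well inside the cell. The GFT state is
$$
|\Psi\rangle=\int dg\,dx\;\Psi_{\rm geo}(g)\prod_v\eta_v(x^{(v)})\,\hat\varphi^\dagger_{t(v)}(g_v,x^{(v)})\,|0\rangle . \tag{2.8}
$$
It lies in $\mathcal F_a$ and has norm one.

### 2.3 Action of local operators

**Lemma 3.** *Let $\hat O$ be a gauge-invariant polynomial in the components of $\hat X/a^2$ and $R(h)$. Suppose its degree, its coefficients and the number of links involved are bounded. If $O^0$ is its value on the data (2.1)–(2.2), then*
$$
\|(\hat O-O^0)\Psi\|\le C\delta. \tag{2.9}
$$

*Proof.* Gauge invariance gives $(\hat O-O^0)\Psi_{\rm geo}=P(\hat O-O^0)\Phi$. Every vector in this computation is a combination of $f_{\mathbf j\mathbf s}$ with $|j_l-j_l^0|\le2\sqrt\Lambda$. The labels $\mathbf s$ are bounded, and vanish except on the links involved in $\hat O$. For such a vector $\Theta$, let $\|\Theta\|_*$ be the $\ell^2$ norm of its coefficients.

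First we bound $P$. The vectors $Pf_{\mathbf j\mathbf s}$ are orthogonal for different $\mathbf j$, and boundedly many $\mathbf s$ occur. Moreover,
$$
\|Pf_{\mathbf j\mathbf s}\|^2=\prod_v\frac{N_v(\mathbf j,\mathbf s)}{N_v(\mathbf j,0)}\le C,
$$
by Lemma 2, since all but boundedly many factors equal one. Thus $\|P\Theta\|\le C\|\Theta\|_*$.

Next consider a flux. The component of $\hat X/\ell^2$ along the normal has eigenvalue $j-s=j^0+O(\sqrt\Lambda)$. The transverse components change $s$ by one and have matrix elements $O(\sqrt\Lambda)$. Therefore
$$
\frac{\hat X}{a^2}f_{\mathbf j\mathbf s}=\frac X{a^2}f_{\mathbf j\mathbf s}+\sum O(\delta)\,f_{\mathbf j\mathbf s'}. \tag{2.10}
$$

For a holonomy, we use the Clebsch–Gordan series. With $m=j-s$, the coefficients $\langle j,m;1,\mu|j+\mu,m+\mu\rangle$ for $\mu=1,0,-1$ are
$$
\sqrt{\frac{(j+m+1)(j+m+2)}{(2j+1)(2j+2)}},\qquad
\frac m{\sqrt{j(j+1)}},\qquad
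\sqrt{\frac{(j+m)(j+m-1)}{2j(2j+1)}} .
$$
Each is $1+O(1/j)$. By unitarity, the coefficients with total spin different from $j+\mu$ are $O(j^{-1/2})$. Lemma 2 controls the change of normalisation at the two ends of the link. Hence
$$
\overline{D^1_{\mu\mu'}(\tilde h_l)}\,f_{\mathbf j\mathbf s}
=\delta_{\mu\mu'}\,f_{\mathbf j+\mu1_l,\,\mathbf s}+\sum O(\delta)\,f_{\mathbf j'\mathbf s'}, \tag{2.11}
$$
where $1_l$ is a unit of spin on $l$. The sums in (2.10) and (2.11) have boundedly many terms, with labels that differ by bounded amounts.

The entries of $R(h_l)$ are linear combinations of the functions $\overline{D^1_{\mu\mu'}(\tilde h_l)}$. Replacing these by $\delta_{\mu\mu'}$ gives $R(h_l^0)$. Each monomial therefore acts as its classical value times bounded spin shifts, up to $O(\delta)$ in the norm $\|\cdot\|_*$. Finally, $\|c_l(\cdot-\mu)-c_l\|_{\ell^2}=O(\delta)$, so the shifts change $\Phi$ by $O(\delta)$. This gives $\|(\hat O-O^0)\Phi\|_*\le C\delta$, and (2.9) follows. ∎

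The order of (2.9) is optimal. With $\hat Q=\hat X_1\cdot(\hat X_2\times\hat X_3)$, one has the known commutator [15]
$$
[\hat X_1\cdot\hat X_2,\ \hat X_1\cdot\hat X_3]=i\ell^2\hat Q .
$$
In any state with $|\langle\hat Q\rangle|\ge ca^6$, the uncertainties of $\hat X_1\cdot\hat X_2/a^4$ and $\hat X_1\cdot\hat X_3/a^4$ thus have product at least $c\delta^2/2$.

### 2.4 Area, volume and curvature

The standard operators for a face and a tetrahedron are $(\hat X\cdot\hat X)^{1/2}$ and $\frac{\sqrt2}3|\hat Q|^{1/2}$. For $y_0>0$,
$$
\big||y|^{1/2}-y_0^{1/2}\big|\le|y-y_0|\,y_0^{-1/2}.
$$
By the spectral theorem and Lemma 3, both operators have relative norm error $O(\delta)$. Summing over tetrahedra or faces gives
$$
\|(\hat V_{\mathcal D}-V_{\mathcal D})\Psi\|+\|(\hat A_S-A_S)\Psi\|\le C(a+\delta). \tag{2.12}
$$
Here $\mathcal D\subset\Sigma$ is a fixed region with piecewise smooth boundary, and $\hat V_{\mathcal D}$ sums over the cells it contains. The surface $S$ is a union of faces of bounded total area, such as a boundary of the shell. The numbers $V_{\mathcal D}$ and $A_S$ are computed with the smooth metric $q$.

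Curvature needs non-polynomial functions of non-commuting operators. We use an ordered version of the Weyl calculus [16]. Let $A_1,\dots,A_n$ be self-adjoint, and let $H(y)=\int\tilde H(k)e^{ik\cdot y}dk$ be real, smooth and compactly supported. Define $H(A)$ as the Hermitian part of
$$
\int\tilde H(k)\,e^{ik_1A_1}\cdots e^{ik_nA_n}\,dk .
$$
This operator is bounded. Telescoping the product of unitaries, in either order, gives for any real $\alpha_1,\dots,\alpha_n$
$$
\|(H(A)-H(\alpha))\Psi\|\le\Big(\int|k||\tilde H(k)|\,dk\Big)\sum_p\|(A_p-\alpha_p)\Psi\|. \tag{2.13}
$$

Let $\mathcal J$ be the list (2.5), together with $\partial_ax^A$ and $\Pi^A$. Fix $\kappa$, and consider all data with $|\mathcal J|\le\kappa$ and $q\ge\kappa^{-1}$ on $\Sigma$.

**Theorem 1.** *Let $\mathcal O(x,\mathcal J)$ be real and smooth for positive definite $q$. Let $az$ be a site at distance at least $4a$ from $\partial\Sigma$. There is a bounded, self-adjoint, gauge-invariant operator $\hat{\mathcal O}_z$, the same for all these data, such that the state (2.8) obeys*
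$$
\big\|\big(\hat{\mathcal O}_z-\mathcal O(az)\big)\Psi\big\|\le C\varepsilon,\qquad\varepsilon=a+\frac\ell{a^3}. \tag{2.14}
$$

*Proof.* Start from the gauge-invariant operators
$$
\mathsf G_{v,ff'}=a^{-4}\hat X_{v,f}\cdot\hat X_{v,f'},\qquad
\mathsf T_{l,ff'}=a^{-4}\hat X_{v,f}\cdot R(h_l)\hat X_{w,f'} .
$$
In $\mathsf T$, the faces $f,f'$ differ from the face dual to $l$, so its three factors commute. Each operator commutes with the Casimirs of the fluxes it contains, and is bounded and symmetric on their joint eigenspaces. Each is therefore self-adjoint.

Let $S_v$ be the invertible matrix whose columns are three of the vectors $\sigma_{v,f}/a^2$. It does not depend on $a$. By (2.1), the classical values of the corresponding $3\times3$ blocks are
$$
\mathsf G_v=S_v^T(\det q_v)\,q_v^{-1}S_v,\qquad
\mathsf T_l=\det e_v\det e_w\;S_v^Te_v^{-1}\mathsf R_{vw}e_w^{-1}S_w .
$$
These equations determine $q_v$, and then $\mathsf R_{vw}$, as smooth functions of $(\mathsf G,\mathsf T)$ wherever the blocks $\mathsf G_v$ are positive definite. We extend $W_{vw}$ smoothly to non-matching faces, as the linear map sending $e_wd\mapsto e_vd$ for tangent $d$ and $X_{w,f}\mapsto-X_{v,f}$.

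Each lattice quantity in (2.5) is now $a^{-m}H(\mathsf G,\mathsf T)$ with $m\le2$. The function $H$ is smooth, is independent of $a$, and involves boundedly many tetrahedra. Its classical arguments lie in a compact set determined by $\kappa$. Multiply $H$ by a cutoff equal to one near that set and quantise it as above. By Lemma 3 and (2.13), the resulting operator reproduces the lattice value up to $C\delta/a^2=C\ell/a^3$. By Section 2.1, the lattice value equals the continuum one up to $Ca$.

For $\partial_kx^A$, use the difference of the scalar values of the quanta in $v(z+\hat k)$ and $v(z)$, divided by $a$. The error is $O(\delta/a)$.

For $\Pi^A$, use $6/(\beta^2a^3)$ times $-i\partial/\partial x^A$. To make this self-adjoint on a cell, take the generator of the flow of a vector field that agrees with $\partial/\partial x^A$ near the barycentre and vanishes near the walls. By (1.1), its error is
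$$
O(a)+O\Big(\frac1{\delta\beta^2a^3}\Big)=O(a)+O\Big(\frac\ell{b^2a^2}\Big)=O(\varepsilon).
$$

Every component of $\mathcal J$ now has a self-adjoint operator with error $O(\varepsilon)$. Cut off $\mathcal O(az,\cdot)$ outside a neighbourhood of the allowed values of $\mathcal J$, and apply (2.13) once more. ∎

A norm bound controls both the mean and the variance. The two terms of $\varepsilon$ balance at $a=\ell^{1/4}$.

### 2.5 Gluing of shells and entanglement

Split $\Sigma$ into two unions of tetrahedra, for example an inner and an outer shell. The scalar wavefunctions factorise. On each cut link, the identity
$$
\overline{D^j_{mm'}(g_v^{-1}g_w)}=\sum_nD^j_{nm}(g_v)\,\overline{D^j_{nm'}(g_w)}
$$
exhibits a maximally entangled pair of dimension $2j+1$.

At fixed cut spins, the rest of (2.7) is a product of an inner and an outer unit vector, because the intertwiners are separately normalised. Different cut spins give orthogonal vectors on both sides. This is therefore a Schmidt decomposition, of the kind used in [17], and the entropy is
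$$
S=\sum_{l\ {\rm cut}}\sum_jc_l(j)^2\ln\frac{2j+1}{c_l(j)^2}
=n_{\rm cut}\Big(3\ln\frac a\ell+O(1)\Big). \tag{2.15}
$$
As for the states of [1,3], the entanglement spectrum depends only on the interface. The entropy obeys an area law at fixed resolution, but its coefficient is not the Bekenstein–Hawking one.

## 3 Recovery of the Schwarzschild geometry across the horizon

### 3.1 Klein–Gordon equations

Set $2GM=1$. In terms of the advanced time $t_+$, the exterior and the black hole interior have metric
$$
ds^2=-(1-1/r)\,dt_+^2+2\,dt_+dr+r^2d\Omega^2,\qquad t_+\in\mathbb R,\quad r>0 .
$$
The clock of [3] is the static time, whose squared gradient diverges at $r=1$. We use instead the known harmonic time [18,19]
$$
\tau=t_+-r-\ln r .
$$
In the coordinates $(\tau,r)$,
$$
g^{\tau\tau}=-B,\qquad g^{\tau r}=r^{-2},\qquad g^{rr}=1-1/r,\qquad B=(1+r^{-1})(1+r^{-2}),
$$
and $\sqrt{-g}=r^2\sin\theta$. Thus $\Box\tau=0$, and every slice is spacelike, with metric $q=B\,dr^2+r^2d\Omega^2$.

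Let $\hat n^a$ be the unit vector on the sphere. The stationary harmonic rods of [19] are $(r-\tfrac12)\hat n^a$. They cross the horizon but degenerate at $r=\tfrac12$. Allowing the rods to depend on time removes this obstruction.

**Theorem 2.** *For every $\lambda\ge8$ there is a smooth increasing bijection $u:(0,\infty)\to(0,\infty)$, with $u'>0$, such that*
$$
x^0=\tau,\qquad x^a=e^{\lambda\tau}u(r)\,\hat n^a \tag{3.1}
$$
*satisfy $\Box x^A=0$. These fields define a diffeomorphism from the whole region $r>0$ onto $\mathbb R\times(\mathbb R^3\setminus\{0\})$.*

*Proof.* Put $\Delta=r(r-1)$. The wave equation for the rods is
$$
(\Delta u')'+2\lambda u'=(2+\lambda^2r^2B)\,u . \tag{3.2}
$$
With $u=r^\lambda e^{\lambda r}Z$, it becomes
$$
LZ:=(\Delta Z')'+2\lambda r(rZ)'-2Z=0 . \tag{3.3}
$$
The point $r=1$ is regular singular, with exponents $0$ and $-2\lambda$. There is therefore a solution analytic at $r=1$, which we normalise by $u(1)=1$. It extends to all $r>0$.

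*Positivity inside the horizon.* Take $Y=(1+2r)^{-1}$. Then $Y'=-2Y^2$ and $(rY)'=Y^2$, so
$$
LY=\frac{(2\lambda-16)\,r+(4\lambda-8)\,r^2}{(1+2r)^3}\ge0 .
$$
On $(0,1)$, let $\mu=e^{2\lambda r}(1-r)^{2\lambda}$ and $p=r(1-r)\mu$. Then $\mu LZ=-(pZ')'+\mu(2\lambda r-2)Z$. It follows that
$$
\big[p\,(Z'Y-ZY')\big]'=\mu\,Z\,LY .
$$
The bracket vanishes at $r=1$. On any interval $(r_0,1)$ where $Z>0$, it is therefore nonpositive. Hence $Z/Y$ is nonincreasing there, and $Z\ge Y\,Z(1)/Y(1)$. This rules out a zero of $Z$ in $(0,1)$.

*Monotonicity.* Multiply (3.2) by $\nu=|1-1/r|^{2\lambda}$ and integrate from the horizon:
$$
\nu\,\Delta\,u'(r)=\int_1^r\nu\,(2+\lambda^2r'^2B)\,u\,dr' . \tag{3.4}
$$
For $r<1$, both $\Delta$ and the integral are negative, so $u'>0$. At $r=1$, equation (3.2) gives $(1+2\lambda)u'=2+4\lambda^2>0$. For $r>1$, (3.4) gives $u'>0$ as long as $u>0$, and hence for all $r$.

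*Range.* Equation (3.3) has the double exponent $0$ at $r=0$. Thus $Z=O(|\ln r|)$ and $u\to0$. For large $r$, we have $u\ge1$ and $B\ge1$, so (3.4) gives $u'\ge cr$ and $u\to\infty$. The claim about (3.1) follows. ∎

No mass or potential is needed. The stress tensor of the frame is smooth at the horizon, and $8\pi G\,T_{\mu\nu}=O(b^2)$ on compact sets. The curvature singularity corresponds to the omitted origin of rod space.

### 3.2 Matching of observables

Fix $\tau$ and any radii $0<r_1<1<r_2<\infty$. By Theorem 2, a shell $\Sigma$ can be chosen to contain $r_1\le r\le r_2$ in its interior. Build (2.8) from the Schwarzschild data, with
$$
a=b^2=\ell^{1/4},\qquad\text{so that}\qquad\varepsilon=2\ell^{1/4}. \tag{3.5}
$$

Write $\rho=|\vec x|$, and let $s^a=D^a\rho/|D\rho|$ be the outward unit normal to the spheres. Define
$$
\mathcal A=4\pi\rho^2\sqrt{\det q}\;|D\rho|,\qquad
\Theta_\pm=K-K_{ab}s^as^b\pm D_as^a,
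$$
$$
m=\frac12\sqrt{\frac{\mathcal A}{4\pi}}\Big(1+\frac{\mathcal A}{16\pi}\Theta_+\Theta_-\Big),\qquad
\mathcal K=8\big(\mathcal E_{ab}\mathcal E^{ab}-\mathcal B_{ab}\mathcal B^{ab}\big),
$$
where
$$
\mathcal E_{ab}={}^{(3)}\!R_{ab}+KK_{ab}-K_{ac}K^c{}_b,\qquad
\mathcal B_{ab}=\epsilon_a{}^{cd}D_cK_{db}.
$$
In spherical symmetry, $\mathcal A$ is the area of the sphere through the point, $\Theta_\pm$ are its null expansions and $m$ is its Misner–Sharp mass. In vacuum, $\mathcal K$ is the Kretschmann scalar. All four are smooth functions of $(x,\mathcal J)$.

On our slices, $n^r=-r^{-2}B^{-1/2}$ and $s^r=B^{-1/2}$, and $\Theta_\pm=2(n^r\pm s^r)/r$. Theorem 1 therefore gives the following values at every site with $r_1\le r\le r_2$, each with norm error $O(\ell^{1/4})$.

| Observable | Value on $\Psi$ |
|---|---|
| Area $\hat{\mathcal A}_z$ | $4\pi r^2$ |
| Outgoing expansion $\hat\Theta_{+,z}$ | $2(r^2-1)/(r^3\sqrt B)$ |
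| Ingoing expansion $\hat\Theta_{-,z}$ | $-2(r^2+1)/(r^3\sqrt B)$ |
| Mass $\hat m_z$ | $GM=\tfrac12$ |
| Kretschmann scalar $\hat{\mathcal K}_z$ | $48G^2M^2/r^6$ |

By (2.12), the volume between the two spheres is $4\pi\int_{r_1}^{r_2}r^2\sqrt B\,dr$, to the same accuracy. No proportionality constant is left undetermined.

The horizon is now detected geometrically, whereas [1,3] identify it by maximising an entropy. On the shell, $|\Theta_+|\ge c|r-1|$. By Chebyshev's inequality, a measurement of $\hat\Theta_{+,z}$ returns the sign of $r-1$ with probability at least
$$
1-\frac{C\,\ell^{1/2}}{(r-1)^2}.
$$
The state thus has trapped spheres inside $r=1$ and untrapped spheres outside, apart from a layer of width $O(\ell^{1/4})$.

### 3.3 Constraints and backreaction

The constraints of gravity coupled to the four scalars are
$$
\mathcal H={}^{(3)}\!R+K^2-K_{ab}K^{ab}-b^2\sum_A\big[(\dot x^A)^2+q^{ab}\partial_ax^A\partial_bx^A\big],
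$$
$$
\mathcal C_a=D^bK_{ab}-D_aK-b^2\sum_A\dot x^A\partial_ax^A .
$$
They are functions of $\mathcal J$, so Theorem 1 supplies operators for them. The Gauss constraint holds exactly. For the Schwarzschild state with (3.5), the classical values are $O(b^2)$, and so
$$
\sup_z\Big(\|\hat{\mathcal H}_z\Psi\|+\sum_a\|\hat{\mathcal C}_{a,z}\Psi\|\Big)\le C\ell^{1/4}. \tag{3.6}
$$

There is a converse, because the operators do not depend on the data. Build $\Psi$ from any fixed smooth spherically symmetric data, again with (3.5). By (2.14), the left side of (3.6) tends to zero if and only if the data solve the vacuum constraints on $\Sigma$. By Birkhoff's theorem, they are then locally a slice of a Schwarzschild spacetime, of mass of either sign or zero. Within this family of states, the quantum constraints therefore select the Schwarzschild geometry.

The backreaction of the frame can also be kept at a fixed small $b$. Write $k=K^\theta{}_\theta$ and $k_r=K^r{}_r$. In spherical symmetry, the constraints read
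$$
\frac2r(k_r-k)-2k'=b^2\dot\rho\,\rho',
$$
$$
\frac2{r^2}\big[r(1-B^{-1})\big]'+4kk_r+2k^2
=b^2\Big[(\dot x^0)^2+\dot\rho^2+B^{-1}\rho'^2+\frac{2\rho^2}{r^2}\Big].
$$
Keep $k$, $\rho$, $\dot\rho$ and $\dot x^0$ at their Schwarzschild values. The first equation gives $k_r$ algebraically. The second is then a linear ordinary differential equation for $B^{-1}$, which we solve with the Schwarzschild value at $r=1$.

On a compact radial interval, the solution differs from the Schwarzschild one by $O(b^2)$, together with its derivatives. For small $b$ it is therefore positive, and the simple zero of $\Theta_+$ persists. The state built on these exact data satisfies (3.6) with $a=\ell^{1/4}\to0$ and $b$ fixed.

## 4 Conclusion and outlook

We have extended the matching of [3] from exterior area and volume profiles to the metric, the extrinsic curvature and the Riemann tensor, on any compact shell across the horizon. The states are normalised, the matter frame is made of free fields, and fluctuations are controlled in norm. Theorem 1 uses no symmetry, so it applies equally to other smooth data expressed in a rod chart.

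Several limitations remain.

- Equation (3.6) gives approximate solutions of one regularisation of the canonical constraints. We have not solved the equations of an interacting GFT model, nor studied the algebra of these operators.
- The frame covers all $r>0$, but the constants in the estimates are not uniform as $r_1\to0$ or $r_2\to\infty$. Nothing follows about the resolution of the singularity. The frame also omits the white hole and the second exterior.
- The operators depend on a chosen resolution and on axes in rod space. Rotational symmetry holds only up to the stated errors, and the microscopic homogeneity of [1,3] has been given up.
- The spins are large, and (2.15) does not account for the Bekenstein–Hawking entropy.
- The precision $\ell/a$ for a single tetrahedron is optimal, but we make no such claim for the overall exponent $1/4$.

A natural next step is to test the states (2.8) against the equations of a specific GFT model, since they now carry both the geometry and its conjugate momentum.

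## Appendix A: Norms of coherent intertwiners

We prove Lemma 2. The leading asymptotics are those of [4]. We also need uniformity near closure and a bound for lowered weights.

The spins are integers, so we may average over $SO(3)$. Write a rotation as $g=\exp(-iy\cdot J)$, with $y=\vartheta\hat y$ and $0\le\vartheta\le\pi$. Then
$$
N_v(\mathbf j,0)=\int dg\prod_{i=1}^4\Big(\cos\frac\vartheta2-i\,n_i\cdot\hat y\,\sin\frac\vartheta2\Big)^{2j_i}. \tag{A.1}
$$
Define
$$
d=\sum_ij_in_i,\qquad \mathsf S=\sum_ij_i(1-n_in_i^T),\qquad t_i=|n_i\times\hat y|^2\sin^2\frac\vartheta2 .
$$
Closure gives $|d|\le C\sqrt\Lambda$. The tetrahedra are uniformly nondegenerate, so $c\Lambda\le\mathsf S\le C\Lambda$. The modulus of the integrand is
$$
\prod_i(1-t_i)^{j_i}\le e^{-c\Lambda|y|^2}.
$$
Near the identity, the logarithm of the integrand is
$$
-i\,d\cdot y-\tfrac14y^T\mathsf Sy+O(\Lambda|y|^3),
$$
and the Haar measure is $c_0(1+O(|y|^2))\,d^3y$.

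Put $y=y'/\sqrt\Lambda$. For $|y'|\le\Lambda^{1/6}$, the integrand differs from its Gaussian approximation by at most $C\delta(1+|y'|^3)e^{-c|y'|^2}$. The remaining region contributes an exponentially small amount. Therefore
$$
N_v(\mathbf j,0)=c_0\Big(\frac{4\pi}\Lambda\Big)^{3/2}\Big[\det(\mathsf S/\Lambda)^{-1/2}\,e^{-d^T\mathsf S^{-1}d}+O(\delta)\Big]. \tag{A.2}
$$
The bracket is bounded above and away from zero. A unit change of one spin changes $d$ and $\mathsf S$ by $O(1)$, and hence changes the bracket by $O(\delta)$. This proves both claims about $N_v(\mathbf j,0)$.

For lowered weights, Wigner's formula gives
$$
\big|\langle j,j-s;n|g|j,j-s;n\rangle\big|
=\Big|\sum_{k=0}^s(-1)^k\binom{2j-s}k\binom sk\,t^k(1-t)^{j-k}\Big|
\le(1+2jt)^s(1-t)^{j-s}.
$$
Since $t\le|y|^2/4$ and the $s_i$ are bounded,
$$
N_v(\mathbf j,\mathbf s)\le C\int d^3y\,(1+\Lambda|y|^2)^{\sum_is_i}\,e^{-c\Lambda|y|^2}\le C\Lambda^{-3/2}. \qquad∎
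$$

## References

[1] D. Oriti, D. Pranzetti and L. Sindoni, *Black holes as quantum gravity condensates*, Phys. Rev. D 97 (2018) 066017, arXiv:1801.01479.

[2] S. Gielen, *Group field theory and its cosmology in a matter reference frame*, Universe 4 (2018) 103, arXiv:1808.10469.

[3] D. Oriti and Y.-L. Wang, *Spherically-symmetric geometries in a matter reference frame as quantum gravity condensate microstates*, arXiv:2305.18902.

[4] E. R. Livine and S. Speziale, *A new spinfoam vertex for quantum gravity*, Phys. Rev. D 76 (2007) 084028.

[5] L. Freidel and S. Speziale, *Twisted geometries: a geometric parametrisation of SU(2) phase space*, arXiv:1001.2748.

[6] E. Bianchi, E. Magliaro and C. Perini, *Coherent spin-networks*, arXiv:0912.4054.

[7] A. Calcinari, L. Freidel, E. Livine and S. Speziale, *Twisted geometries coherent states for loop quantum gravity*, arXiv:2009.01125.

[8] C. Rovelli and S. Speziale, *On the geometry of loop quantum gravity on a graph*, arXiv:1005.2927.

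[9] H. M. Haggard, C. Rovelli, F. Vidotto and W. Wieland, *The spin connection of twisted geometry*, arXiv:1211.2166.

[10] A. Dasgupta, *Coherent states for black holes*, arXiv:hep-th/0305131.

[11] E. Alesci, S. Bahrami and D. Pranzetti, *Quantum evolution of black hole initial data sets: foundations*, arXiv:1807.07602.

[12] K. Giesel and T. Thiemann, *Algebraic quantum gravity (AQG) II. Semiclassical analysis*, arXiv:gr-qc/0607100.

[13] T. Thiemann and O. Winkler, *Gauge field theory coherent states II. Peakedness properties*, arXiv:hep-th/0005237; B. Bahr and T. Thiemann, *Gauge-invariant coherent states for loop quantum gravity II*, arXiv:0709.4636.

[14] S. Gielen and L. Mickel, *Reconstructing the metric in group field theory*, arXiv:2312.10016.

[15] A. Barbieri, *Quantum tetrahedra and simplicial spin networks*, Nucl. Phys. B 518 (1998) 714.

[16] R. F. V. Anderson, *The Weyl functional calculus*, J. Funct. Anal. 4 (1969) 240.

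[17] W. Donnelly, *Entanglement entropy in loop quantum gravity*, Phys. Rev. D 77 (2008) 104006.

[18] C. Bona and J. Massó, *Harmonic synchronizations of spacetime*, Phys. Rev. D 38 (1988) 2419.

[19] G. B. Cook and M. A. Scheel, *Well-behaved harmonic time slices of a charged, rotating, boosted black hole*, Phys. Rev. D 56 (1997) 4775.
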